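\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\def\a{\alpha}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\bbC{\mathbb{C}}
\def\bbE{\mathbb{E}}
\def\bbP{\mathbb{P}}
\def\bbR{\mathbb{R}}
\def\sK{\mathsf{K}}
\def\VR{\mathrm{VR}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\head}[1]{\vskip 2mm\noindent{\bf #1.}}
\begin{document}
\title{Sharp comparison of volumes of quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the $\a$-volumes and the Bures volume of an arbitrary set of $N\times N$ density matrices constrain one another, sharpening the comparison theorems of Ye \cite{Ye10}. For two $\a$-volumes we find the best constants in every dimension. For the $\a$-volume and the Bures volume we find the exact set of positive limit pairs of volume radii ratios as $N\to\infty$. For separable states on $\bbC^D\otimes\bbC^D$ we prove a comparison with no loss: for all large $D$, the probability of separability is strictly increasing in $\a\geq1$. This answers a question of Aubrun and Szarek on random induced states, for large $D$ and all environments of dimension at least $D^2$.
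\end{abstract}

\section{Introduction}

Whether a property of quantum states is typical depends on the measure placed on the set $\cD$ of all states. The usual choices are the Hilbert-Schmidt measure, the Bures measure, and the measures induced by partial trace \cite{ZS01,SZ03}. The first and the last belong to the family of $\a$-volumes. Convex geometry applies most directly to the Hilbert-Schmidt volume \cite{AS06}, so one needs rules for passing from one measure to another. We consider three questions. (1) {\it What does one $\a$-volume of a set $\cK\subset\cD$ say about another?} (2) {\it What does it say about the Bures volume?} (3) {\it Does the probability of the set $\cS$ of separable states grow with $\a$?}

Questions (1) and (2) were studied by Ye \cite{Ye09,Ye10}, who bounded each volume radii ratio between two powers of the other, up to constants and iterated logarithms. Some of these powers were shown to be optimal. For the limits $\xi$ and $\zeta$ of the Hilbert-Schmidt and Bures ratios, the bounds read
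\begin{equation}\label{old}
e^{-1/4}\,\xi\leq\zeta\leq\sqrt{2\xi}.
\end{equation}
Concerning (3), Aubrun, Szarek and Ye \cite{ASY} proved that a random induced state on $\bbC^D\otimes\bbC^D$ changes from typically entangled to typically separable at an environment dimension between $cD^3$ and $CD^3\ln^2D$. Monotonicity in the environment dimension does not follow from a threshold, and it is posed as a problem in \cite[Chapter 10]{ABMB}.

Theorem \ref{T1} answers (1) with the best constants for each $N$ and without logarithmic factors. Theorem \ref{T2} answers (2) for large $N$ by a necessary and sufficient condition. It uses the $O(n)$ matrix model \cite{Kostov,EK}, whose connection with the Bures measure was pointed out by Borot and Nadal \cite{BN}. Theorem \ref{T3} answers (3) for large $D$ and $\a\geq1$: {\it once the environment is at least as large as the system, every further enlargement makes separability strictly more likely.}

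Section 2 fixes notation and states the known results that we use. Section 3 treats arbitrary sets, Section 4 treats separable states, and Section 5 lists what remains open.

\section{Mathematical Background and Notations}

Let $\cD$ be the set of $N\times N$ density matrices, $N\geq2$, and let $d=N^2-1$. For $\a>0$, let $P_\a$ be the probability measure on $\cD$ with Lebesgue density proportional to $(\det\rho)^{\a-1}$. This is the normalized $\a$-volume. The case $\a=1$ is the Hilbert-Schmidt measure, and $\a=s-N+1$ is the measure induced by an environment of dimension $s\geq N$. By \cite{ZS01},
\begin{equation}\label{norm}
\int_\cD(\det\rho)^{\a-1}dP_1=\frac{\Gamma(N^2)}{\Gamma(N^2-N+N\a)}\prod_{j=0}^{N-1}\frac{\Gamma(\a+j)}{\Gamma(1+j)}.
\end{equation}
Both $P_\a$ and the normalized Bures measure $P_B$ are unitarily invariant. Their eigenvalue densities are proportional, respectively, to
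$$\prod_i\lambda_i^{\a-1}\prod_{i<j}(\lambda_i-\lambda_j)^2
\qquad\mbox{and}\qquad
\prod_i\lambda_i^{-1/2}\prod_{i<j}\frac{(\lambda_i-\lambda_j)^2}{\lambda_i+\lambda_j}.$$
The volume radii ratios of a measurable set $\cK\subset\cD$ are $\VR_\a(\cK)=P_\a(\cK)^{1/d}$ and $\VR_B(\cK)=P_B(\cK)^{1/d}$. We write $\psi=\Gamma'/\Gamma$, and $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ for the trace, Hilbert-Schmidt and operator norms.

The rest of this section is needed only in Section 4. There $N=D^2$, and $c,C$ denote positive absolute constants that may change from line to line. Let $\cS$ be the convex hull of the product states on $\bbC^D\otimes\bbC^D$, and let $\cC$ be the cone it generates. For Hermitian $Z$ put
$$g(Z)=\inf\{r\in\bbR:\ Z+rI\in\cC\}.$$
Then $g$ is sublinear, $g(Z+rI)=g(Z)-r$, and $\cC=\{g\leq0\}$. We use the following facts.

\begin{itemize}
\item[(a)] If $\|Z\|_2\leq1$, then $I+Z\in\cC$ \cite{GB}. Hence $g(Z)\leq\|Z\|_2$, and $g$ is $1$-Lipschitz.

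\item[(b)] Let $\Xi$ be a standard Gaussian vector in the space of traceless Hermitian matrices. Then $\bbE\sup_{\rho\in\cS}\tr(\Xi\rho)\leq C\sqrt D$ and $\bbE g(\Xi)\leq CD^{3/2}\ln D$ \cite{AS06,ASY}. The threshold $s_0$ of \cite{ASY} is $(\bbE g(\Xi))^2$.

\item[(c)] Marginals of log-concave functions are log-concave (Pr\'ekopa). A log-concave random vector $Y$ in $\bbR^m$ satisfies $\bbE|Y|^4\leq C(\bbE|Y|^2)^2$ (Borell). If its covariance is $\sigma^2\,\mathrm{Id}$, then its differential entropy is at least $m\ln(c\sigma)$, by the slicing theorem of Klartag and Lehec \cite{KL}.

\item[(d)] For a density $e^{-\varphi}$ on a convex set with $\nabla^2\varphi\geq b\,\mathrm{Id}$, every $1$-Lipschitz $f$ satisfies $\bbP(f\geq\bbE f+r)\leq e^{-br^2/2}$. For Gaussian measures this also holds with the median in place of the mean. It holds for the Haar measure on the unitary group, in the norm $\|\cdot\|_2$, with $b=cN$. See \cite{Ledoux,ABMB}.

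\item[(e)] For real $s\geq N$, the Wishart matrix $W_s$ has density proportional to $(\det W)^{s-N}e^{-\tr W}$ on positive matrices. The state $W_s/\tr W_s$ has law $P_{s-N+1}$ and is independent of $\tr W_s\sim\mathrm{Gamma}(Ns)$. Also $\bbE e^{-\tr ZW_s}=\det(I+Z)^{-s}$ for $Z>-I$. In law $W_s=TT^\dag$, where $T$ is lower triangular with independent entries, $T_{jj}>0$, $T_{jj}^2\sim\mathrm{Gamma}(s-j+1)$, and the entries below the diagonal are complex Gaussians with $\bbE|T_{ij}|^2=1$ \cite{Goodman}.

\item[(f)] If $Z$ is lower triangular with real diagonal, then $\|Z\|_\infty\leq C\ln N\,\|Z+Z^\dag\|_\infty$ \cite{KP}.
\end{itemize}

\section{$\a$-volume VS $\beta$-volume and Bures volume}

The constants in the first comparison are expressed through
$$A_N(\a)=N^{N\a}\,\frac{\Gamma(\a+1)\,\Gamma(N^2-N)}{\Gamma(N^2-N+N\a)}\prod_{j=1}^{N-1}\frac{\Gamma(\a+j)}{\Gamma(j)}.$$

\begin{theorem}\label{T1}
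Let $N\geq2$ and $0<\a<\beta$. Every measurable $\cK\subset\cD$ satisfies
$$\big(A_N(\a)P_\a(\cK)\big)^{\beta/\a}\leq A_N(\beta)P_\beta(\cK)\leq\frac{\beta}{\a}\,A_N(\a)P_\a(\cK).$$
For every $N,\a,\beta$, the constants in both inequalities are best possible.
\end{theorem}

\head{Remark} The upper bound is that of \cite[Corollary 1]{Ye10}; the new inequality is the lower one. For fixed $\a$, Stirling's formula gives $\ln A_N(\a)=-\a N+(\a^2/2-\a)\ln N+O(1)$. Thus
$$P_\beta(\cK)\geq c_{\a,\beta}\,N^{-\beta(\beta-\a)/2}\,P_\a(\cK)^{\beta/\a}.$$
On this scale, the estimates of \cite{Ye10} lose a factor $e^{O(N\ln N)}$ and a further logarithmic factor that is unbounded as $\cK$ shrinks.

\head{Proof} Put $b_j=N-1-j+(j+1)/N>1$ for $0\leq j\leq N-2$. By the Gauss multiplication formula, $A_N(\a)/\a$ equals, up to a factor independent of $\a$,
$$\prod_{j=0}^{N-2}\frac{\Gamma(\a+j)\Gamma(b_j)}{\Gamma(\a+j+b_j)}
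=\prod_{j=0}^{N-2}\int_0^\infty e^{-\a y}\,e^{-jy}(1-e^{-y})^{b_j-1}dy.$$
Hence $A_N(\a)=\int_0^\infty\a e^{-\a y}h(y)\,dy$, where $h$ is the convolution of the increasing function $(1-e^{-y})^{b_0-1}$ with a finite positive measure on $[0,\infty)$. So $h$ is increasing, and $h(\infty)=\lim_{\a\to0}A_N(\a)=1$.

Let $Y=-\ln\det(N\rho)\geq0$. By (\ref{norm}) and uniqueness of Laplace transforms, $Y$ has density $\a e^{-\a y}h(y)/A_N(\a)$ under $P_\a$. The conditional probability of $\cK$ given $Y$ does not depend on $\a$. There is therefore a single function $0\leq\phi\leq1$ such that
$$A_N(\a)P_\a(\cK)=\int_0^\infty\a e^{-\a y}\phi(y)\,dy\qquad\mbox{for all }\a>0.$$
The upper bound follows. For the lower bound we may assume $P_\a(\cK)>0$, and define $y_0\geq0$ by $e^{-\a y_0}=A_N(\a)P_\a(\cK)$. The integrand in
$$\int_0^\infty\big(\phi(y)-1_{y\geq y_0}\big)\big(e^{-(\beta-\a)y}-e^{-(\beta-\a)y_0}\big)e^{-\a y}dy
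=\frac{A_N(\beta)P_\beta(\cK)-e^{-\beta y_0}}{\beta}$$
is nonnegative, which proves the bound. The ratio of the two sides tends to $1$ in the lower bound for $\cK=\{Y\geq y\}$ as $y\to\infty$, and in the upper bound for $\cK=\{Y\leq y\}$ as $y\to0$. \hfill$\Box$

\vskip 3mm
We turn to the Bures volume. For $t<1$ and $x,y\geq0$, let
$$L_t(x,y)=\ln|x-y|-t\ln\frac{x+y}2,\qquad \cE_t(\mu)=\iint L_t\,d\mu\,d\mu,$$
with $L_t=-\infty$ on the diagonal. This is the energy of the $O(n)$ model with $n=2t$. Solutions of that model by hyperbolic and elliptic functions go back to \cite{Kostov,EK}; see also \cite{BN}. We verify directly the ones we need.

For $0\leq k<1$ and $k<x<1$, put
$$\eta(x)=\int_x^1\frac{dy}{\sqrt{(y^2-k^2)(1-y^2)}},\qquad
\sK=\int_1^\infty\frac{dy}{\sqrt{(y^2-k^2)(y^2-1)}},\qquad \sK'=\eta(k).$$
Here $\sK,\sK'$ are the complete elliptic integrals of modulus $k$, and $\sK/\sK'$ increases from $0$ to $\infty$ with $k$. We choose $k$ and $\sigma$ with $t=-\cosh(2\sigma\sK)$, as follows.
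\begin{itemize}
\item If $-1\leq t<1$, take $k=0$ and $\sigma=i\kappa$, where $t=-\cos\pi\kappa$ and $0\leq\kappa<1$.
\item If $t<-1$, take $k\in(0,1)$ with $t=-\cosh(2\pi\sK/\sK')$, and $\sigma=\pi/\sK'$.
\end{itemize}
Take the probability measure on $(k,1)$ with density proportional to $\sin(\sigma\eta(x))/\sigma$, and let $\mu_t$ be its dilate with mean $1$. All expressions at $\sigma=0$ are understood as limits. Finally, define
$$R(t)=\cE_t(\mu_t)+\frac{1-t}2,\qquad q(t)=\iint\ln\frac{x+y}2\,d\mu_t\,d\mu_t.$$

\begin{lemma}\label{L1}
(i) The measure $\mu_t$ maximizes $\cE_t$ among probability measures on $[0,\infty)$ with mean at most $1$.

\noindent(ii) The function $R$ is convex and $C^1$ on $(-\infty,1)$, and $R'=-q-\frac12$.

\noindent(iii) For $t=-\cos\pi\kappa$ with $0<\kappa<1$,
\begin{equation}\label{R}
R(t)=t\ln2+(1-t)\left[\ln\frac{4\tan(\pi\kappa/2)}{\kappa}+\frac{\psi(\frac{1+\kappa}2)+\psi(\frac{1-\kappa}2)}2-\psi(1)\right].
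\end{equation}
In particular $R(0)=R(\frac12)=0$, and $R'(t)\to\infty$ as $t\to1$.
\end{lemma}

\head{Proof} (i) On the upper half-plane consider the Schwarz-Christoffel map
$$w(z)=\int_z^\infty\frac{dy}{\sqrt{(y^2-k^2)(y^2-1)}},\qquad w(z)\sim1/z\ \mbox{ at infinity}.$$
Its boundary values $w(\pm x)$ are $\pm r$ for $x>1$, are $\pm\sK-i\eta(x)$ for $k<x<1$, and are $\pm r-i\sK'$ for $0<x<k$. Here $r=r(x)\in(0,\sK)$. Put
$$G=\sigma^{-2}\big[\cosh\sigma(w+\sK)-\cosh\sigma\sK\big].$$
Then $G$ is real on $\bbR\setminus[k,1]$, and $\mathrm{Im}\,G=-\sigma^{-2}\sinh(2\sigma\sK)\sin(\sigma\eta)<0$ on $(k,1)$. Also $G$ vanishes at infinity and is $o(1/|z|)$ at $0$. By reflection and Cauchy's formula, $G(z)=\int d\nu(y)/(z-y)$, where $\nu$ is a positive multiple of a dilate of $\mu_t$.

The continuous function $x\mapsto\int L_t(x,y)\,d\nu(y)$ has derivative $\mathrm{Re}\,G(x)+tG(-x)$. On $(k,1)$ this equals the constant $c_0=2\sigma^{-2}\sinh^2(\sigma\sK)\cosh(\sigma\sK)>0$. For $x>1$ it equals $c_0$ minus the positive number $\sigma^{-2}\sinh(2\sigma\sK)\sinh\sigma(\sK-r)$, and for $0<x<k$ it equals $c_0$ plus that number. After rescaling, we obtain $\ell\in\bbR$ and $c_1>0$ such that
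\begin{equation}\label{EL}
2\int L_t(x,y)\,d\mu_t(y)\leq\ell+c_1x\quad(x\geq0),
\end{equation}
with equality on the support of $\mu_t$.

Next write
\begin{equation}\label{split}
-L_t(x,y)=\ln\frac{x+y}{|x-y|}-(1-t)\ln(x+y)-t\ln2.
\end{equation}
The first kernel equals $2\sum_{j\ \mathrm{odd}}j^{-1}e^{-j|\ln x-\ln y|}$ and is positive definite. The kernel $-\ln(x+y)=\int_0^\infty(e^{-r(x+y)}-e^{-r})\,dr/r$ is positive on signed measures of total mass zero. If $\mu$ has finite mean and $\cE_t(\mu)>-\infty$, both kernels are integrable, so $\cE_t(\mu-\mu_t)\leq0$. Expanding and using (\ref{EL}),
\begin{equation}\label{opt}
\cE_t(\mu)\leq\cE_t(\mu_t)+c_1\Big(\int x\,d\mu-1\Big).
\end{equation}

(ii) By (i), $\cE_u(\mu_u)\geq\cE_u(\mu_t)=\cE_t(\mu_t)-(u-t)q(t)$. So $R$ is convex with subgradient $-q-\frac12$. The densities of $\mu_t$ depend continuously on $t$, including at $t=-1$, because $\sigma\to0$ as $k\to0$. Locally in $t$, they have uniformly bounded supports and are dominated by a multiple of $x^{-\theta}$ with $\theta<1$. Hence $q$ is continuous, and (ii) follows.

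(iii) Applying (\ref{opt}) to the dilates of $\mu_t$ gives $c_1=1-t$. Since $0$ lies in the support, (\ref{EL}) at $x=0$ determines $\ell$. Integrating (\ref{EL}) against $\mu_t$ then gives
$$R(t)=t\ln2+(1-t)\Big(1+\int\ln y\,d\mu_t(y)\Big).$$
Here $\eta(x)=\mathrm{arccosh}(1/x)$. The substitution $x=1/\cosh u$ and an integration by parts yield
$$\int_0^1x^p\sinh(\kappa\eta)\,dx=\frac{\kappa}{p+1}\int_0^\infty\frac{\cosh\kappa u}{\cosh^{p+1}u}\,du
=\frac{\kappa\,2^{p-1}\,\Gamma(\frac{p+1+\kappa}2)\Gamma(\frac{p+1-\kappa}2)}{\Gamma(p+2)}.$$
The values at $p=0,1$ show that the dilation factor is $2\tan(\pi\kappa/2)/\kappa$. The logarithmic derivative at $p=0$ gives (\ref{R}). The bracket in (\ref{R}) is $0$ at $\kappa=\frac12$ and $-\ln2$ at $\kappa=\frac23$, so $R(0)=R(\frac12)=0$. As $t\to1$, we have $R(t)=\ln2-(\pi/\sqrt2+o(1))\sqrt{1-t}$, so $R'\to\infty$. \hfill$\Box$

\vskip 3mm
For $t<1$ and $a>0$, let
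$$f_{t,a}(x)=\prod_{i=1}^Nx_i^{a-1}\exp\sum_{i\neq j}L_t(x_i,x_j),\qquad
J_N(t,a)=\int f_{t,a}\,dx_1\cdots dx_{N-1},$$
where the integral is over the simplex $\{x_i\geq0,\ \sum x_i=N\}$. In the variables $x_i=N\lambda_i$, the measures $P_\a$ and $P_B$ correspond to $(t,a)=(0,\a)$ and $(\frac12,\frac12)$. The next lemma is the usual Coulomb gas argument; compare \cite{HP}.

\begin{lemma}\label{L2}
For fixed $t<1$ and $a>0$, one has $N^{-2}\ln J_N(t,a)\to\cE_t(\mu_t)$.
\end{lemma}

\head{Proof} Empirical measures of points of the simplex have mean $1$. Any sequence of them thus has a subsequence converging weakly to some $\mu$ with mean at most $1$. By (\ref{split}), $\max(L_t,-M)$ is continuous on $[0,\infty)^2$ and grows at most logarithmically. Along the subsequence,
$$\limsup N^{-2}\sum_{i\neq j}L_t(x_i,x_j)\leq\iint\max(L_t,-M)\,d\mu\,d\mu.$$
As $M\to\infty$ the right side tends to $\cE_t(\mu)\leq\cE_t(\mu_t)$. The integral of $\prod x_i^{a-1}$ over the simplex is $N^{Na-1}\Gamma(a)^N/\Gamma(Na)=e^{O(N)}$. This proves the upper bound.

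Put $n=(1-t)N(N-1)+Na$. By homogeneity,
\begin{equation}\label{lift}
\tilde f_{t,a}(x)=\frac{n^n}{N\Gamma(n)}\,\frac{f_{t,a}(x)}{J_N(t,a)}\,e^{-(n/N)\sum x_i}
\end{equation}
is a probability density on $(0,\infty)^N$, and its first factor is $e^{n+O(\ln N)}$. The relative entropy of $\mu_t^{\otimes N}$ with respect to it is $\ln J_N(t,a)-N(N-1)\cE_t(\mu_t)+O(N)$. Relative entropy is nonnegative, which gives the lower bound. \hfill$\Box$

\vskip 3mm
Let $\Omega_\a=\{t<1:\ t+(1-2t)\a>0\}$, and put $t_\a=\a/(2\a-1)$ for $\a\neq\frac12$. Then $\Omega_\a$ is $(t_\a,1)$ for $\a<\frac12$, is $(-\infty,1)$ for $\frac12\leq\a\leq1$, and is $(-\infty,t_\a)$ for $\a>1$. It always contains $[0,\frac12]$.

\begin{theorem}\label{T2}
Fix $\a>0$ and $\xi,\zeta>0$. There are measurable sets $\cK_N\subset\cD(\bbC^N)$ with $\VR_\a(\cK_N)\to\xi$ and $\VR_B(\cK_N)\to\zeta$ if and only if
\begin{equation}\label{region}
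\zeta^{2t}\,\xi^{1-2t}\leq e^{R(t)}\qquad\mbox{for all }t\in\Omega_\a\setminus(0,\tfrac12).
\end{equation}
For each such $t$, the bound $\VR_B(\cK)^{2t}\,\VR_\a(\cK)^{1-2t}\leq e^{R(t)+o(1)}$ holds uniformly over all sets $\cK$ of positive volume.
\end{theorem}

\head{Remark} Take $\a=1$ and compare with (\ref{old}). The choice $t=-\frac12$ gives $\zeta\geq\sqrt{27/32}\,\xi^2$. If $\xi=1$, the least possible $\zeta$ is $e^{R'(0)/2}=0.946\ldots$, while (\ref{old}) gives $0.778\ldots$. If $\zeta=1$, the least possible $\xi$ is $e^{-R'(1/2)/2}=0.922\ldots$, while (\ref{old}) gives $0.5$.

\head{Proof} Write $dP_B/dP_\a=e^{N^2\Lambda}$. For $t\in\Omega_\a$, Lemmas \ref{L1} and \ref{L2} give
$$\int e^{2tN^2\Lambda}dP_\a=\frac{J_N(t,\,t+(1-2t)\a)}{J_N(\frac12,\frac12)^{2t}J_N(0,\a)^{1-2t}}=e^{N^2(R(t)+o(1))}.$$
If $t\notin(0,\frac12)$, the function $z^{2t}$ is convex. By Jensen's inequality on $\cK$, the integral is then at least $P_B(\cK)^{2t}P_\a(\cK)^{1-2t}$. This proves necessity and the last assertion.

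For sufficiency put $I(y)=\sup_{t\in\Omega_\a}(2ty-R(t))$. We first show that, for every $y$ and every $\delta>0$,
\begin{equation}\label{LD}
\liminf N^{-2}\ln P_\a(|\Lambda-y|<\delta)\geq-I(y).
\end{equation}
Represent the eigenvalue law of $P_\a$ by $\tilde f_{0,\a}$, with $\lambda_i=x_i/\sum x_j$. Fix $t<1$ and $l\geq0$. Draw $N$ independent samples from $\mu_t$, multiply the last one by $e^{-lN^2}$, and call the resulting density $\Pi$. The pair terms involving the last coordinate are bounded in $L^1$, so together they contribute $O(N)$. The law of large numbers for the remaining pairs gives, in $\Pi$-probability,
\begin{align*}
\Lambda&\to-\tfrac12q(t)-\tfrac14+(\a-\tfrac12)l=\tfrac12R'(t)+(\a-\tfrac12)l,\\
N^{-2}\ln(\Pi/\tilde f_{0,\a})&\to-\tfrac12-\cE_0(\mu_t)+\a l=tR'(t)-R(t)+\a l.
\end{align*}
By change of measure, (\ref{LD}) holds whenever these limits can be made equal to $y$ and $I(y)$.

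If $2y=R'(t)$ with $t\in\Omega_\a$, take $l=0$. If $\a\notin[\frac12,1]$ and $2y$ lies at or beyond the endpoint value $R'(t_\a)$, take $t=t_\a$ and choose $l\geq0$ so that the first limit is $y$. Since $2t_\a(\a-\frac12)=\a$, the second limit is $2t_\a y-R(t_\a)=I(y)$. As $R'\to\infty$ at $1$, the only remaining case is $\a\geq\frac12$ and $2y\leq R'(-\infty)$. Strict inequality gives $I(y)=\infty$. In case of equality, use $y'=R'(t)/2$ with $t\to-\infty$; then $y'\to y$ and $I(y')\leq I(y)$. This proves (\ref{LD}).

Say that a sequence of sets has exponents $(u,v)$ if $\VR_\a\to e^{-u}$ and $\VR_B\to e^{-v}$. The measure $P_\a$ has no atoms. So if $u\geq I(y)$, then (\ref{LD}) provides subsets of $\{|\Lambda-y|<\delta_N\}$, with $\delta_N\to0$ slowly, that have exponents $(u,u-y)$.

Now assume (\ref{region}), and let $u=-\ln\xi$, $v=-\ln\zeta$, $y=u-v$. The condition says that $2ty-R(t)\leq u$ on $\Omega_\a\setminus(0,\frac12)$; in particular $u,v\geq0$. If $I(y)\leq u$, we are done. Otherwise the concave function $2ty-R(t)$ exceeds $u$ somewhere in $(0,\frac12)$. Hence $y_0<y<y_1$, where $y_0=R'(0)/2$ and $y_1=R'(\frac12)/2$. Since $I(y_0)=0$ and $I(y_1)=y_1$, there are sets with exponents $(u,u-y_0)$ and sets with exponents $(v+y_1,v)$. Their unions have exponents $(u,v)$. \hfill$\Box$

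\vskip 3mm
Letting $t\to t_\a$ in (\ref{region}), and using the construction with $t=t_\a$ and $l\geq0$, we settle the two cases of \cite[Theorem 3]{Ye10} in which optimality was not established.

\begin{corollary}
Let $\a\notin[\frac12,1]$ and $C_\a=e^{R(t_\a)/(2t_\a)}$. Positive limit pairs satisfy $\zeta\leq C_\a\xi^{1/(2\a)}$ if $\a>1$, and $\zeta\geq C_\a\xi^{1/(2\a)}$ if $\a<\frac12$. Equality is attained for every $0<\xi\leq e^{R(t_\a)-t_\a R'(t_\a)}$.
\end{corollary}

\section{The $\a$-volume of $\cS$}

For separable states, the power and the constant in the lower bound of Theorem \ref{T1} can both be removed.

\begin{theorem}\label{T3}
There is an absolute constant $D_0$ such that, on $\bbC^D\otimes\bbC^D$ with $D\geq D_0$,
$$P_\a(\cS)<P_\beta(\cS)\qquad\mbox{for all }1\leq\a<\beta<\infty.$$
\end{theorem}

\head{Remark} Here $\a$ and $\beta$ may depend on $D$ in any way. In particular, the separability probability of a random induced state is strictly increasing in the environment dimension $s\geq D^2$.

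\vskip 2mm
Throughout the proof $D$ is sufficiently large, and all estimates are uniform in $s$ in the stated ranges. Put $X=W_s/s$ and $p=p(s)=\bbP(X\in\cC)\in(0,1)$. We show that $p'(s)>0$ for $s\geq N$. A subscript $\cC$ denotes conditioning on $X\in\cC$. Let $v(x)=x-1-\ln x$ and $\cV=\tr v(X)$. Differentiating the density, and using that separability is independent of $\tr X$, we get
\begin{equation}\label{der}
p'(s)=p\,(\bbE\cV-\bbE_\cC\cV)=(1-p)\big(\bbE[\cV\,|\,X\notin\cC]-\bbE\cV\big).
\end{equation}
By (e), $\bbE\cV=\sum_{j=0}^{N-1}(\ln s-\psi(s-j))$. Since $1/(2a)\leq\ln a-\psi(a)\leq1/a$,
\begin{equation}\label{EV}
\bbE\cV\geq\frac{N^2}{2s},\qquad\mbox{and}\qquad\bbE\cV\leq\frac{2N^2}{s}\ \mbox{ if }s\geq2N.
\end{equation}
We first use (\ref{der}) to treat large $s$, small $s$, and very small $p$. In the remaining case we couple the matrices $W_s$ so that, apart from a negligible event, they cross the boundary of $\cC$ only inwards.

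\begin{lemma}\label{L3}
One has $p'(s)>0$ if $s\geq10N^2$ or $N\leq s\leq D^3/\ln^2D$.
\end{lemma}

\head{Proof} We have $v(x)\geq v(2)(x-1)^2$ for $x\leq2$, and $v(x)\geq v(2)>0.3$ for $x\geq2$. If $X\notin\cC$, then $\|X-I\|_2>1$ by (a), so $\cV>0.3$. For $s\geq10N^2$ we have $\bbE\cV\leq0.2$, and (\ref{der}) applies.

In the second range $\bbE\cV\geq\frac12D\ln^2D$, so it suffices to prove $\bbE_\cC\cV\leq CD\ln D$. Let $H_0$ be the space of Hermitian matrices $A\otimes I+I\otimes B$. Let $H_1$ be its orthogonal complement, of dimension $m=(N-1)^2$.

For $A>0$, conjugation by $A^{1/2}\otimes I$ preserves $\cC$. This change of variables gives $\bbE_\cC e^{-\tr((A-I)\otimes I)W_s}=\det(A\otimes I)^{-s}$, and similarly for the second factor. So conditioning does not change the law of either partial trace. Without conditioning, $X$ has mean $I$ and covariance $\mathrm{Id}/s$. The $H_0$ component of $X-I$ therefore has conditional mean square norm $(2N-1)/s\leq2$.

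Given $X\in\cC$, the state $X/\tr X$ is log-concave and invariant under local unitaries. These act irreducibly on $H_1$, so the $H_1$ component of the state has mean zero and covariance $\sigma^2\mathrm{Id}$. It is supported in the projection $\cS_1$ of $\cS$. By (b) and Urysohn's inequality, $\mathrm{vol}(\cS_1)^{1/m}\leq C\sqrt D/m$. Its entropy is at most $\ln\mathrm{vol}(\cS_1)$, so (c) gives $\sigma\leq C\sqrt D/m$. Since $\bbE(\tr X)^2\leq2N^2$,
$$\bbE_\cC\|X-I\|_2^2\leq2+2N^2m\sigma^2\leq CD.$$

Translation by $rI$, $r>0$, maps $\cC$ into itself and multiplies the density of $X$ by at least $e^{-Nsr}$. Hence the least eigenvalue of $X$ satisfies $\bbP_\cC(x_{\min}<r)\leq Nsr$. Finally,
$$\cV\leq4\|X-I\|_2^2\,\big(1+\ln_+(1/x_{\min})\big).$$
The Cauchy-Schwarz inequality and (c) give $\bbE_\cC\cV\leq CD\ln D$. \hfill$\Box$

\vskip 3mm
From now on we assume
\begin{equation}\label{mid}
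D^3/\ln^2D\leq s\leq10N^2,\qquad\mbox{and put}\quad\varepsilon=\sqrt{N/s}\leq D^{-1/2}\ln D.
\end{equation}

\begin{lemma}\label{L4}
(i) If $Z$ is Hermitian, $\|Z\|_\infty\leq1$, and $U$ is a Haar unitary, then for $r>0$
$$\bbP\big(g(UZU^\dag)\geq C\sqrt D\ln D+r\big)\leq e^{-cNr^2}.$$
(ii) There is an absolute constant $C_0$ such that $\|X-I\|_\infty\leq C_0\varepsilon$ with probability at least $1-e^{-N}$, under both $\bbP$ and $\bbP_\cC$.
\end{lemma}

\head{Proof} (i) We use the majorization argument of \cite{ASY}. The function $\varphi(Z)=\bbE g(UZU^\dag)$ is sublinear and unitarily invariant, so it is monotone under majorization. Let $Z_0$ be the traceless part of $Z$. The sum of its $j$ largest eigenvalues is at most $2\min(j,N-j)$. For $\Xi$ this sum is concave in $j$ with maximum $\|\Xi\|_1/2$, so it is at least $\|\Xi\|_1\min(j,N-j)/(2N)$. Hence $\|\Xi\|_1\varphi(Z_0)\leq4N\varphi(\Xi)$. Taking expectations, and using (b) and $\bbE\|\Xi\|_1\geq cN^{3/2}$, we find $\varphi(Z)\leq1+\varphi(Z_0)\leq C\sqrt D\ln D$. The map $U\mapsto g(UZU^\dag)$ is $2$-Lipschitz, so (d) applies.

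(ii) We treat $\bbP_\cC$; the proof for $\bbP$ is identical. Let $\nu$ be the law of $X$ conditioned on $X\in\cC$ and $X\leq3I$. By local unitary invariance its mean is a scalar matrix $\gamma I$. Given $X/\tr X$, the condition $X\leq3I$ truncates the trace from above, so $\gamma\leq1$. On the support of $\nu$, the Hessian of $-(s-N)\ln\det X$ is at least $(s-N)/9\geq s/10$. Apply (d) to $\pm\langle z,Xz\rangle$, for $z$ in a $\frac14$-net of the unit sphere with at most $9^{2N}$ points. This gives
\begin{equation}\label{nu}
\nu(\|X-\gamma I\|_\infty>C\varepsilon)\leq e^{-2N}.
\end{equation}
The function $F(r)=\bbP_\cC(X\leq rI)$ is log-concave by (c), and $F(3)/F(2)\leq1+2e^{-2N}$ by (\ref{nu}). Therefore
$$1-e^{-cNs}\leq\bbP(\tr X\leq2N)\leq F(2N)\leq F(3)(1+2e^{-2N})^{2N}.$$
So $1-F(3)\leq CNe^{-2N}$, and (\ref{nu}) holds for $\bbP_\cC$ with $CNe^{-2N}$ on the right. Since $\tr X/N$ has mean $1$ and variance $1/(Ns)$, this forces $|\gamma-1|\leq C\varepsilon$. \hfill$\Box$

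\vskip 3mm
By (c), the function $\Phi(r)=\bbP(g(X)\leq r)$ is log-concave. As $\Phi(0)=p$,
\begin{equation}\label{lc}
\Phi(-r)\leq p\,\big(p/\Phi(r')\big)^{r/r'}\qquad(r,r'>0).
\end{equation}

\begin{lemma}\label{L5}
If (\ref{mid}) holds and $p\leq\exp(-D^{15/4})$, then $p'(s)>0$.
\end{lemma}

\head{Proof} Lemma \ref{L4} and unitary invariance give $\Phi(r_0)\geq\frac12$ for $r_0=C\ln^2D$. By translation,
$$\Phi(-r)=p\,e^{-Nsr}\,\bbE_\cC\det(I+rX^{-1})^{s-N}.$$
Take logarithms, apply Jensen's inequality and (\ref{lc}) with $r'=r_0$, divide by $r$, and let $r\to0$. With $\theta=D^{-1/4}/(2r_0)$, the result is $(s-N)\bbE_\cC\tr X^{-1}\leq Ns-\theta N^2$. Since $\bbE_\cC\tr X=N$, the variable $Q=\tr(X+X^{-1}-2I)$ satisfies
$$\bbE_\cC Q\leq\frac{(1-\theta)N^2}{s-N}.$$
We have $v(x)\leq\frac12\max(1,x)(x+x^{-1}-2)$. So $\cV\leq\frac12(1+C_0\varepsilon)Q$ on the event of Lemma \ref{L4}(ii). Also $v(x)\leq x$ for $x\geq1$, so $\cV\leq\frac12Q+\tr X$ always. Since $\theta/\varepsilon\to\infty$,
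$$\bbE_\cC\cV\leq\frac{(1+C_0\varepsilon)(1-\theta)}{1-\varepsilon^2}\,\frac{N^2}{2s}+2Ne^{-N/2}<\frac{N^2}{2s}.$$
Now apply (\ref{der}) and (\ref{EV}). \hfill$\Box$

\vskip 3mm
We now construct the coupling. Write $W_s=UTT^\dag U^\dag$, with $T$ as in (e) and $U$ an independent Haar unitary. Let $L$ be the strictly lower triangular part of $T$, and put
$$y_j=T_{jj}^2,\qquad a_j=s-j+1,\qquad x_j=y_j/a_j,\qquad B=L/\sqrt s.$$
As $s$ varies, keep $U$, $L$ and the quantile of each $y_j$ fixed. A dot denotes the derivative in $s$. Expanding $TT^\dag$ gives
\begin{equation}\label{flow}
2\dot W_s-W_s/s=I+UEU^\dag,\qquad E=H+BM+MB^\dag-BB^\dag,
\end{equation}
where $H$ and $M$ are diagonal, with
$$H_{jj}=2\dot y_j-y_j/s-1,\qquad M_{jj}=(\dot y_j-y_j/s)\sqrt{s/y_j}.$$

To compute $\dot y_j$, let $f_a$ and $F_a$ be the density and the distribution function of $\mathrm{Gamma}(a)$. The Laplace transform of $-\partial_aF_a$ at $u$ is $(1+u)^{-a}\ln(1+u)/u$. The function $\tau(z)=\int_z^\infty e^{-w}dw/w$ has Laplace transform $\ln(1+u)/u$ for $u>-1$. Hence a quantile $y$ moves with velocity
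$$\dot y=\frac{-\partial_aF_a(y)}{f_a(y)}=\int_0^y(1-z/y)^{a-1}e^z\tau(z)\,dz.$$
Put $\omega(x)=x\ln x/(x-1)$. The logarithmic mean of $x$ and $1$ lies between their geometric and arithmetic means, and $v(x)\leq(x-1)^2/x$. These facts give
\begin{equation}\label{elem}
\omega(x)\leq\sqrt x,\qquad0\leq x+1-2\omega(x)\leq v(x),\qquad\frac{(\omega(x)-x)^2}x=\frac{x\,v(x)^2}{(x-1)^2}\leq v(x).
\end{equation}
Apply $0\leq e^{-w}-(1-w/n)_+^n\leq w^2e^{-w}/n$ with $n=a-1$ and $w=nz/y$. It shows that $0\leq\dot y\leq\omega(y/(a-1))$ always, and that $\dot y=\omega(y/a)+O(1/a)$ for $y/a\in[\frac15,3]$. Consequently
\begin{equation}\label{crude}
0\leq\dot T_{jj}\leq1,\qquad\|E\|_2\leq C(N+\tr X),
\end{equation}
and, whenever $x_j\in[\frac15,3]$,
\begin{equation}\label{HM}
H_{jj}=2\omega(x_j)-x_j-1+O(\varepsilon^2),\qquad M_{jj}=\frac{\omega(x_j)-x_j}{\sqrt{x_j}}+O(\varepsilon^2).
\end{equation}
The next lemma says that the matrix $I+UEU^\dag$ in (\ref{flow}) almost always lies inside $\cC$.

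\begin{lemma}\label{L6}
Assume (\ref{mid}) and $p\geq\exp(-D^{15/4})$. There is an event $\cG$ on which $g(UEU^\dag)\leq0.98$, all $x_j\in[\frac15,3]$, and $\tr X\leq CN$, such that
$$\bbP(\{X\in\cC\}\setminus\cG)\leq4p(1-p)e^{-N}.$$
\end{lemma}

\head{Proof} Put $\varepsilon_1=\varepsilon\ln^2D$. Let $a\geq0$ be such that $a^2$ is the sum of $v(x_j)$ over the indices with $|x_j-1|>\varepsilon_1$. Let $B_0$ be the matrix nearest to $B$ in $\|\cdot\|_2$ subject to $\|B_0\|_\infty\leq\varepsilon_1$. Put $B_1=B-B_0$, $b=\|B_1\|_2$, and $\cG_0=\{a^2+b^2\leq0.56\}$. On $\cG_0$, all $x_j$ lie in $[\frac15,3]$ and $\tr X\leq CN$.

{\it Step 1: the bound on $g$.} On $\cG_0$, split $H=H'+H''$ and $M=M'+M''$, where $H''$ and $M''$ consist of the main terms of (\ref{HM}) at the indices with $|x_j-1|>\varepsilon_1$. By (\ref{elem}),
$$\|H'\|_\infty\leq C\varepsilon_1^2,\quad\|M'\|_\infty\leq C\varepsilon_1,\quad\|H''\|_2\leq a^2,\quad\|M''\|_2\leq a.$$
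The matrix $E_0=H'+B_0M'+M'B_0^\dag-B_0B_0^\dag$ has $\|E_0\|_\infty\leq C\varepsilon_1^2$, and
$$E-E_0=H''+(BM''+M''B^\dag)+(B_1M'+M'B_1^\dag)-(BB^\dag-B_0B_0^\dag).$$
Since $BM''$ is strictly lower triangular, it is orthogonal to its adjoint. Therefore
$$\|E-E_0\|_2\leq a^2+\sqrt2\,ab+b^2+C\varepsilon_1\leq0.56\,(1+1/\sqrt2)+C\varepsilon_1\leq0.96.$$
Let $\cG=\cG_0\cap\{g(UE_0U^\dag)\leq0.02\}$. By (a), $g(UEU^\dag)\leq0.98$ on $\cG$. The unitary $U$ is independent of $T$, and $\varepsilon_1^2\sqrt D\ln D\to0$. Moreover $N/\varepsilon_1^4\geq sD/\ln^{10}D$, which is of larger order than $s+D^{15/4}$. So Lemma \ref{L4}(i) gives
$$\bbP(\cG_0\setminus\cG)\leq e^{-cN/\varepsilon_1^4}\leq p\,e^{-s}.$$

{\it Step 2: the case $p\leq\frac12$.} Suppose that $Y=U^\dag XU-I$ has $\|Y\|_\infty\leq C_0\varepsilon$. Let $I+Z_u$ be the Cholesky factor of $I+uY$, for $0\leq u\leq1$. By (f),
$$\|Z_u\|_\infty\leq C\ln N\,(C_0\varepsilon+\|Z_u\|_\infty^2).$$
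Since $Z_0=0$ and $\varepsilon\ln^2N\to0$, continuity gives $\|T/\sqrt s-I\|_\infty=\|Z_1\|_\infty\leq C\varepsilon\ln N$. This forces $a=b=0$. By Lemma \ref{L4}(ii), $\bbP(\{X\in\cC\}\setminus\cG_0)\leq pe^{-N}$. Together with Step 1, this proves the lemma when $p\leq\frac12$.

{\it Step 3: the case $p>\frac12$.} The Chernoff bound gives $\bbP(a_jv(x_j)\geq r)\leq2e^{-r}$. The variable $\sqrt s\,b$ is a $1$-Lipschitz function of $L$. Its median is $0$, because $\bbE\|L\|_\infty\leq C\sqrt N$. The real coordinates of $L$ have variance $\frac12$, so $\bbP(sb^2\geq r)\leq e^{-r}$ by (d). By independence, $\bbE\exp(0.99(s-N)(a^2+b^2))\leq C^N$. Since $s/N\to\infty$,
$$\bbP(\cG_0^c)\leq e^{-0.55s}.$$
It therefore suffices to prove
\begin{equation}\label{swap}
1-p\geq e^{-0.51s}.
\end{equation}
The swap operator $\mathsf F$ satisfies $\tr\mathsf FW\geq0$ on $\cC$. By (e), $\tr\mathsf FW_s$ is the difference of independent Gamma variables with parameters $n\pm k$, where $n=sN/2$ and $k=sD/2$. Thus $1-p$ is at least the $\mathrm{Beta}(n+k,n-k)$ probability of $[0,\frac12)$. The density of this law relative to $\mathrm{Beta}(n,n)$ is
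$$\frac{\Gamma(n)^2}{\Gamma(n+k)\Gamma(n-k)}\Big(\frac x{1-x}\Big)^k.$$
The first factor is at least $e^{-k^2\psi'(n-k)}=e^{-(1/2+o(1))s}$. The second is at least $e^{-C\sqrt s}$ on $[\frac12-n^{-1/2},\frac12)$, an interval of $\mathrm{Beta}(n,n)$ probability at least $c$. This proves (\ref{swap}), for every $s$ in the range (\ref{mid}). \hfill$\Box$

\head{Proof of Theorem \ref{T3}} By Lemmas \ref{L3} and \ref{L5}, we may assume the hypotheses of Lemma \ref{L6}. Let $\delta=N^{-4}$, and consider the boundary layer $\cA=\{-\delta<g(X)<0\}$. The law of $g(X)$ has no atoms, because $g(X+rI)=g(X)-r$. We have $g(X)\leq\tr X$ by (a). Hence $\Phi(3N)\geq1-e^{-cNs}\geq\sqrt p$, by (\ref{swap}). Then (\ref{lc}) gives
\begin{equation}\label{layer}
\bbP(\cA)\geq p\,(1-p^{\delta/(6N)})\geq\frac{p(1-p)}{6N^5}.
\end{equation}

Fix $s$, and put $X_u=W_u/\sqrt{su}$ for $u$ near $s$. Then $X_s=X$ and $\bbP(X_u\in\cC)=p(u)$. At $u=s$, the derivative of $X_u$ is $(I+UEU^\dag)/(2s)$ by (\ref{flow}). The derivative in $u$ of the logarithm of its density, evaluated at $X$, is
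$$\chi=\sum_j\big(\ln y_j-\psi(a_j)\big)-\tfrac12(\tr X-N).$$
In particular $p'(s)=\bbE[1_{X\in\cC}\,\chi]$.

Let $h(r)=\min(1,\max(0,-r/\delta))$. We compute the right derivative of $\bbE h(g(X_u))$ at $u=s$ in two ways: through the density, and along the coupling. The second computation is justified by (\ref{crude}) and dominated convergence. By sublinearity, the right derivative of $g(X_u)$ is at most $(g(UEU^\dag)-1)/(2s)$. Hence
$$\bbE[h(g(X))\chi]\geq\frac1{2s\delta}\,\bbE\big[1_\cA\,(1-g(UEU^\dag))\big].$$
Since $0\leq1_{X\in\cC}-h(g(X))\leq1_\cA$ almost surely,
$$2s\delta\,p'(s)\geq\bbE\big[1_\cA\,(1-g(UEU^\dag)-2s\delta|\chi|)\big].$$
We have $2s\delta\leq20/N^2$, and $|\chi|\leq CN$ on $\cG$. So the factor multiplying $1_\cA$ is at least $0.01$ on $\cG$. Everywhere it is at least $1-\Theta$, where $\Theta=\|E\|_2+|\chi|$. Thus
$$2s\delta\,p'(s)\geq0.01\,\bbP(\cA)-\bbE\big[1_{\{X\in\cC\}\setminus\cG}\,\Theta\big].$$
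By (\ref{crude}) and the Gamma tail bounds, $(\bbE\Theta^r)^{1/r}\leq CNr$ for $r\geq1$. Also $p(1-p)\geq e^{-CN^2}$. H\"older's inequality with $r=N^3$ and Lemma \ref{L6} therefore bound the last expectation by $CN^4p(1-p)e^{-N}$. With (\ref{layer}), we conclude that
$$2s\delta\,p'(s)\geq p(1-p)\Big(\frac1{600N^5}-CN^4e^{-N}\Big)>0.\eqno\Box$$

\section{Conclusion and Comments}

For arbitrary sets of states, Theorem \ref{T1} gives the best constants in the comparison of two $\a$-volumes in every dimension. Theorem \ref{T2} describes all positive limit pairs of the $\a$-volume and Bures volume radii ratios. Its proof also explains the exponent $1/(2\a)$ in \cite{Ye10}: for $\a\notin[\frac12,1]$, small extremal sets can be built from states with one exponentially small eigenvalue. When the ratios tend to zero with $N$, the uniform bounds of Theorem \ref{T2} remain valid, but we do not claim that they are optimal.

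Theorem \ref{T3} settles the monotonicity problem for all large $D$ and all $s\geq D^2$, which is the range in which the induced measures are $\a$-volumes. We have not estimated $D_0$, and the proof does not cover small $D$ or the singular measures with $s<D^2$. Nor does it cover the set of states with positive partial transpose, whose volume radius is too large for Lemma \ref{L3} to apply.

\begin{thebibliography}{99}
\small
\bibitem{Ye10} Ye D 2010 On the comparison of volumes of quantum states, arXiv:1003.0727

\bibitem{ZS01} \.Zyczkowski K and Sommers H J 2001 {\em J. Phys. A} {\bf 34} 7111

\bibitem{SZ03} Sommers H J and \.Zyczkowski K 2003 {\em J. Phys. A} {\bf 36} 10083

\bibitem{AS06} Aubrun G and Szarek S J 2006 {\em Phys. Rev. A} {\bf 73} 022109

\bibitem{Ye09} Ye D 2009 {\em J. Math. Phys.} {\bf 50} 083502 (arXiv:0902.1505)

\bibitem{ASY} Aubrun G, Szarek S J and Ye D 2014 {\em Comm. Pure Appl. Math.} {\bf 67} 129 (arXiv:1106.2264)

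\bibitem{ABMB} Aubrun G and Szarek S J 2017 {\em Alice and Bob Meet Banach} (American Mathematical Society)

\bibitem{Kostov} Kostov I K 1989 {\em Mod. Phys. Lett. A} {\bf 4} 217

\bibitem{EK} Eynard B and Kristjansen C 1996 {\em Nucl. Phys. B} {\bf 466} 463 (arXiv:hep-th/9512052)

\bibitem{BN} Borot G and Nadal C 2012 {\em J. Phys. A} {\bf 45} 075209 (arXiv:1110.3838)

\bibitem{GB} Gurvits L and Barnum H 2002 {\em Phys. Rev. A} {\bf 66} 062311

\bibitem{KL} Klartag B and Lehec J 2025 Affirmative resolution of Bourgain's slicing problem using Guan's bound, {\em Geom. Funct. Anal.} {\bf 35} (arXiv:2412.15044)

\bibitem{Ledoux} Ledoux M 2001 {\em The Concentration of Measure Phenomenon} (American Mathematical Society)

\bibitem{Goodman} Goodman N R 1963 {\em Ann. Math. Statist.} {\bf 34} 152

\bibitem{KP} Kwapie\'n S and Pe{\l}czy\'nski A 1970 {\em Studia Math.} {\bf 34} 43

\bibitem{HP} Hiai F and Petz D 2000 {\em The Semicircle Law, Free Random Variables and Entropy} (American Mathematical Society)
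\end{thebibliography}
\end{document}
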